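\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UK}{\mathrm{U}_{\mathcal K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Kgpd}[1]{{}^{#1}K_{\mathrm{gpd}}}

\begin{document}

\title[Gerbes, twisted K-theory and Newton's method]
{Gerbes, Twisted K-theory and Newton's Method}
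\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lupercio and Uribe that the
$K$-theory of a groupoid twisted by a gerbe specializes to the theories of
Adem--Ruan, Witten, Bouwknegt et al., and Rosenberg and Atiyah--Segal. The
last comparison is usually deduced from Serre's theorem on the Brauer group and
a form of the Atiyah--J\"anich theorem. We assume neither of these, nor Bott
periodicity. Twisted bundles are built by taking one step of Newton's method on
each skeleton, and Fredholm families of large index are classified by their
kernels. No compactness is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gerbe prescribes a way in which transition functions may fail to close up on
triple overlaps. Bundles that fail in the prescribed way can still be added, so
they have a Grothendieck group. All of this makes sense over a groupoid, and
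hence over an orbifold.

Twisted $K$-groups have been reached from several directions. Donovan and Karoubi
\cite{DK}, and later Witten \cite{Witten}, twisted the $K$-theory of a manifold
$M$ by a torsion class in $H^3(M,\Z)$. Rosenberg \cite{Rosenberg} and Atiyah and
Segal \cite{AS} allowed any class by using Fredholm operators. Bouwknegt, Carey,
Mathai, Murray and Stevenson \cite{BCMMS} used modules over bundle gerbes. On an
orbifold, Adem and Ruan \cite{AR} twisted by discrete torsion.

The main theorem of Lupercio and Uribe \cite{LU} says that twisting by a gerbe
over a groupoid recovers these theories. It is stated below as Theorem
\ref{main}. Three of its five parts amount to a change of groupoid, and the
difficulty lies in the comparison with Fredholm operators. For a torsion class,
\cite{LU} deduces this from Serre's theorem \cite{Groth} that the class comes
from a finite dimensional projective bundle, and from Segal's equivariant
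Atiyah--J\"anich theorem \cite{SegalF}. The proof in \cite{BCMMS} also quotes
Serre's theorem, and then adapts the index construction of
\cite[Appendix]{Atiyah} over a compact base. There are also treatments by
operator algebras \cite{Karoubi, TXL}.

Serre's argument, reproduced in \cite[Prop.~2.1]{AS}, uses Bott periodicity and
the Postnikov tower of $B\PU_\infty$. An infinite complex of finite dimension
needs a further reduction \cite[Thm.~3.3]{BH}. Pardon \cite{Pardon} proved a more
general theorem on orbispaces by induction over skeleta, detecting the
obstructions with the Chern character. Becerra and Lupercio \cite{BL} recently
shortened this for orbifolds, cancelling the obstructions with Adams operations.
Both arguments use Bott periodicity to learn what the obstructions are.

Our main observation is that one does not need to know what they are. If the
gerbe is killed by $n$ and $E$ is a twisted bundle of rank $r$ over one skeleton,
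then $E^{\otimes n}$ is an ordinary bundle. For $n>\dim M$, the twisted bundle
\[
 E\otimes\bigl(\C^{(n+1)r^n}\ominus E^{\otimes n}\bigr)
\]
always extends over the next skeleton, because of the identity
$(r+x)(r-x)=r^2-x^2$. The complement $\ominus$ exists by a general position
lemma. The same lemma makes every Fredholm family of large index surjective,
which removes the need to construct an index in $K$-theory. Apart from basic
facts about bundles and operators, the only theorem we import is Kuiper's, and
that is already used to define the Fredholm model.

The closest earlier argument is that of \cite{BL}. The plan of applying an
operation on each skeleton, and realizing the result by the connectivity of
Stiefel manifolds, is found there. The use of the untwisted bundle
$E^{\otimes n}$ goes back to Gabber's theorem on affine schemes \cite{Gabber};
see \cite[\S3.1.4]{Lieblich} for the simplifications by Hoobler and Lieblich.
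General position for Fredholm families is classical \cite{Koschorke}, and we use
Kuiper's theorem as Atiyah does. What we believe to be new is the operation
above and the short proof it makes possible. Sections 2 and 3 contain standard
material, mostly from \cite{LU}, and are included to make the proof complete.
The statement for non-torsion classes is also in \cite[\S7]{BCMMS}, and we prove
it by the familiar device of working modulo compact operators.

\section{A review of gerbes and twistings}

Maps and bundles are continuous. Manifolds and orbifolds are Hausdorff, second
countable and connected, so that bundles have constant rank as in \cite{LU}.
They need not be compact. We fix a separable infinite dimensional Hilbert space
$\HH$ and give all spaces of operators the norm topology.

\subsection{Gerbes over groupoids}

Let $\GG=(\RR\rightrightarrows\UU)$ be a topological groupoid. An arrow $g$ goes
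from $s(g)$ to $t(g)$, arrows are composed like functions, and $\RR^{(p)}$ is the
space of composable $p$-tuples. A morphism $\phi\colon\GG'\to\GG$ is
\emph{Morita} if $\RR'=\UU'\times_\UU\RR\times_\UU\UU'$ and if, locally in
$x\in\UU$, one can choose continuously an object $y\in\UU'$ and an arrow
$\phi(y)\to x$.

\begin{definition}
A \emph{gerbe} over $\GG$ is a hermitian line bundle $\LL\to\RR$ with an
associative unitary product $\LL_g\otimes\LL_h\to\LL_{gh}$. A \emph{twisted
bundle} is a vector bundle $E\to\UU$ of finite rank with an associative action
by isomorphisms $\LL_g\otimes E_{s(g)}\to E_{t(g)}$. The Grothendieck group of
twisted bundles is written $\Kgpd{\LL}(\GG)$.
\end{definition}

\subsection{The characteristic class}

Call a proper \'etale Lie groupoid \emph{Leray} if the components of all the
$\RR^{(p)}$ are contractible. We will need the following fact only for manifolds,
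but its usual proof works equally well for orbifolds.

\begin{proposition}\label{class}
The group of isomorphism classes of gerbes over a Leray groupoid $\GG$ is
$H^3(B\GG,\Z)$.
\end{proposition}

\begin{proof}
A unit section $e$ of $\LL$ defines a cocycle by $e_ge_h=\theta(g,h)e_{gh}$.
Every cocycle occurs, and changing $e$ changes $\theta$ by an arbitrary
coboundary. So gerbes are classified by $H^2$ of the complex of continuous maps
$\RR^{(p)}\to\Un(1)$. The sequence $\Z\to\R\to\Un(1)$ gives a short exact sequence
of such complexes. The integral complex computes $H^*(B\GG,\Z)$, because each
$\RR^{(p)}\to\pi_0\RR^{(p)}$ is a homotopy equivalence.

It remains to see that the real complex is exact in positive degrees. Lift a
partition of unity on the orbifold to charts in $\UU$, divide each term by the
order of the group of its chart, and add. This gives a function $c$ on $\UU$ with
$\sum_{t(g)=x}c(s(g))=1$ for all $x$. A real $p$-cocycle $f$ is then, up to sign,
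the coboundary of $\sum_g f(g_1,\dots,g_{p-1},g)\,c(s(g))$.
\end{proof}

The class of $\LL$ is written $\langle\LL\rangle$.

\begin{example}\label{cech}
A good cover $\{U_i\}$ of a manifold $M$ gives the Leray groupoid
$\bigsqcup U_{ij}\rightrightarrows\bigsqcup U_i$, whose classifying space is
homotopy equivalent to $M$. A gerbe is a \v Cech cocycle
$\theta_{ijk}\colon U_{ijk}\to\Un(1)$. A twisted bundle is a family of bundles
$E_i\to U_i$ with isomorphisms $g_{ij}\colon E_j\to E_i$ such that
\begin{equation}\label{twist}
 g_{ij}\,g_{jk}=\theta_{ijk}\,g_{ik}.
\end{equation}
Rescaling the $g_{ij}$ lets us replace $\theta$ by any cocycle of the same class.

A groupoid $\GG$ \emph{represents} $M$ if it has a Morita morphism to
$M\rightrightarrows M$. This means that $\GG=(Y\times_MY\rightrightarrows Y)$ for
a map $Y\to M$ with local sections. Sections over a fine good cover give a Morita
morphism from the groupoid of the cover to $\GG$. The class in $H^3(M,\Z)$ of a
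gerbe over $\GG$ is defined to be that of its pull-back, as in \cite{Murray}.
\end{example}

\subsection{The twistings to be compared}\label{twistings}

\subsubsection*{Discrete torsion}
Let $\GG$ represent an orbifold $X$ with orbifold fundamental group $\Gamma$. The
universal cover of $X$ is given by a principal $\Gamma$-bundle $P\to\UU$ with a
commuting action of $\GG$, and orbibundles over it are $\GG$-equivariant bundles
over $P$. A class $\alpha\in H^2(\Gamma,\Un(1))$ gives a central extension
$\widetilde\Gamma$ of $\Gamma$. The Adem--Ruan group
${}^\alpha K_{\mathrm{orb}}(X)$ is the Grothendieck group of orbibundles over the
universal cover with an action of $\widetilde\Gamma$, covering that of $\Gamma$,
in which $\Un(1)$ acts by scalar multiplication.

Let $\GG_\Gamma$ be the action groupoid of $\GG\times\Gamma$ on $P$. Its
projection to $\GG$ is Morita because $P$ is principal, so it also represents
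$X$. The gerbe $\LL_\alpha$ over $\GG_\Gamma$ is the pull-back of the line bundle
$\widetilde\Gamma\times_{\Un(1)}\C\to\Gamma$.

\subsubsection*{Bundle gerbes}
A bundle gerbe over $M$ is a map $Y\to M$ with local sections, together with a
hermitian line bundle $L\to Y\times_MY$ and an associative unitary product
$L_{(x,y)}\otimes L_{(y,z)}\to L_{(x,z)}$. A module is a hermitian bundle
$E\to Y$ with an associative unitary action $L_{(x,y)}\otimes E_y\to E_x$. The
Grothendieck group of modules is $K_{\mathrm{bg}}(M,L)$.

\subsubsection*{Witten's twisting}
Represent a torsion class $[H]\in H^3(M,\Z)$ on a fine good cover by an
alternating cocycle $h_{ijk}$ of roots of unity. Then $K_{[H]}(M)$ is the
Grothendieck group of families $g_{ij}=g_{ji}^{-1}\colon U_{ij}\to\GL_r(\C)$ with
$g_{ij}g_{jk}g_{ki}=h_{ijk}$, taken up to change of frames over the $U_i$.

\subsubsection*{The Fredholm model}
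Any $\alpha\in H^3(M,\Z)$ is the class of a principal $\PU(\HH)$-bundle.
Following Rosenberg and Atiyah--Segal, $K_\alpha(M)$ is the set of homotopy
classes of sections of the associated bundle of Fredholm operators. Concretely,
let $\theta$ represent $\alpha$ on a good cover. The transition functions lift to
maps $g_{ij}\colon U_{ij}\to\Un(\HH)$, which after rescaling satisfy
\eqref{twist}. We call this family $\HH_\theta$. A section is then a Fredholm
endomorphism $A$ of $\HH_\theta$, that is, a family of Fredholm-valued maps $A_i$
on $U_i$ with $A_ig_{ij}=g_{ij}A_j$.

Composition makes $K_\alpha(M)$ a group. The inverse of $[A]$ is $[A^*]$, since
the segment from a positive Fredholm operator to $1$ consists of Fredholm
operators. The numerical index is a homomorphism $K_\alpha(M)\to\Z$.

\subsubsection*{Non-torsion gerbes}
When $\alpha$ has infinite order, \cite{LU} defines the twisted theory
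differently. Let $\UK$ be the group of unitary operators that differ from $1$ by
a compact operator. A \emph{lift} is a homomorphism from the groupoid of the
cover to $\UK\rtimes\PU(\HH)$ whose second component is $[g_{ij}]$. Two lifts are
\emph{isomorphic} if they are conjugate by maps $U_i\to\UK$. To keep the two
definitions apart, we write $\Kgpd{\LL}^\infty(M)$ for the set of isomorphism
classes of lifts.

\begin{theorem}[Lupercio--Uribe]\label{main}
For an orbifold $X$ with discrete torsion $\alpha$,
\begin{enumerate}
\item $\Kgpd{\LL_\alpha}(\GG_\Gamma)\cong{}^\alpha K_{\mathrm{orb}}(X)$.
\end{enumerate}
For a groupoid $\GG$ representing a smooth manifold $M$, and a gerbe $\LL$ over
$\GG$ of class $\alpha\in H^3(M,\Z)$, the following hold.
\begin{enumerate}\setcounter{enumi}{1}
\item $\LL$ is a bundle gerbe, its categories of twisted bundles and of modules
are equivalent, and $\Kgpd{\LL}(\GG)\cong K_{\mathrm{bg}}(M,\LL)$.
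\item If $\alpha=[H]$ is torsion, then $\Kgpd{\LL}(\GG)\cong K_{[H]}(M)$.
\item If $\alpha$ is torsion, then $\Kgpd{\LL}(\GG)\cong K_\alpha(M)$.
\item If $\alpha$ is not torsion, then $\Kgpd{\LL}^\infty(M)\cong K_\alpha(M)$.
\end{enumerate}
\end{theorem}

\section{Changing the groupoid}

\subsection{Morita invariance}

\begin{lemma}\label{descent}
Pull-back along a Morita morphism $\phi\colon\GG'\to\GG$ is an equivalence from
$\LL$-twisted bundles to $\phi^*\LL$-twisted bundles.
\end{lemma}

\begin{proof}
Let $E'$ be $\phi^*\LL$-twisted. For $x\in\UU$ consider the spaces
$\LL_g\otimes E'_y$, one for each pair $(y,g\colon\phi(y)\to x)$. Two pairs
$(y,g)$ and $(z,h)$ determine a unique arrow $k\colon z\to y$ with $h=g\phi(k)$,
and hence an isomorphism
\[
 \LL_h\otimes E'_z\cong\LL_g\otimes\LL_{\phi(k)}\otimes E'_z
 \cong\LL_g\otimes E'_y .
\]
By associativity these isomorphisms identify all the spaces with a single space
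$E_x$. Continuous local choices of $(y,g)$ make $E$ a vector bundle, and $\LL$
acts on the left factor. Taking $g$ to be an identity shows that
$\phi^*E\cong E'$. If $E'=\phi^*F$, the action on $F$ gives $E\cong F$. Both
isomorphisms are natural.
\end{proof}

\subsection{The first three comparisons}

\begin{proof}[Proof of Theorem \ref{main}, parts (1)--(3)]
(1) An action of $\LL_\alpha$ on a bundle $E\to P$ is determined by the action of
its unit vectors. It is therefore an action of $\GG\times\widetilde\Gamma$ in
which $\Un(1)$ acts by scalar multiplication. The first factor makes $E$ an
orbibundle over the universal cover, and the second gives the commuting action
required by Adem and Ruan. The two categories are the same.

(2) Since $\GG=(Y\times_MY\rightrightarrows Y)$, gerbes over $\GG$ are exactly the
bundle gerbes on $Y$, and a module is a twisted bundle with an invariant metric.
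Invariant metrics are the sections of a bundle over $M$ with nonempty convex
fibres, so they exist. Forgetting the metric is thus an equivalence. Polar
decomposition makes any isomorphism unitary, so the isomorphism classes do not
change if only unitary maps are allowed.

(3) By Lemma \ref{descent} and Example \ref{cech} we may work on a good cover
with $\theta=h$, and there the $E_i$ are trivial. As $h$ is alternating,
\eqref{twist} says precisely that $g_{ji}=g_{ij}^{-1}$ and
$g_{ij}g_{jk}g_{ki}=h_{ijk}$.
\end{proof}

\section{Twisted bundles over smooth manifolds}

From now on $M$ has dimension $d$. By Lemma \ref{descent} we may suppose that
$\LL$ is a cocycle $\theta$ of class $\alpha$ on a good cover. Triangulate $M$ so
that every simplex lies in some $U_i$, and let $M^k$ be the $k$-skeleton.

\subsection{General position}

Equation \eqref{twist} also defines twisted bundles over subspaces of $M$ and
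over $M\times[0,1]$. We take them to have constant rank and choose metrics making
the $g_{ij}$ unitary. If the fibre is $\HH$ instead of $\C^r$ we speak of a
\emph{twisted Hilbert bundle}. The following three remarks apply to both kinds.

\begin{enumerate}
\item[(a)] Over a subset of $U_i$, the functor $E\mapsto E_i$ is an equivalence
with ordinary bundles. An inverse puts $E_j=E_i$ and $g_{jk}=\theta_{ijk}$.
Twisted bundles and their morphisms can be glued simplex by simplex, since this
is true of each $E_j$.

\item[(b)] The cocycle cancels in $\mathrm{Hom}(E,F)$. This is therefore an
ordinary bundle, whose sections are the morphisms $E\to F$. If a morphism $T$ is
surjective on fibres, then $T^*(TT^*)^{-1}$ splits it. So $\ker T$ is a twisted
subbundle, and $E\cong\ker T\oplus F$ with $T$ as the second projection.

\item[(c)] The two ends of a twisted bundle $E$ over $M\times[0,1]$ are
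isomorphic. Indeed the isomorphisms $E_{(x,0)}\to E_{(x,t)}$ form an ordinary
fibre bundle, and its identity section over $t=0$ extends by homotopy lifting.
\end{enumerate}

We also recall that the space of linear surjections $\C^{m+a}\to\C^a$ deformation
retracts onto the Stiefel manifold $\Un(m+a)/\Un(m)$. This is $2m$-connected,
being an iterated bundle of spheres of dimension at least $2m+1$. Hence:

\begin{enumerate}
\item[(d)] A family of surjections $\C^{m+a}\to\C^a$ over the boundary of a disc
of dimension at most $m$ extends to a family of surjections over the disc.
\end{enumerate}

\begin{lemma}\label{general}
Let $Z$ be $M^k$ or $M\times[0,1]$, and let $T\colon E\to F$ be a morphism of
twisted bundles, or of twisted Hilbert bundles, over $Z$. Suppose that $T$ is
Fredholm of index $m\ge\dim Z$, and surjective over a subcomplex $Z'$, possibly
empty. Then $T+C$ is surjective for some fibrewise compact morphism $C$ that
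vanishes over $Z'$.
\end{lemma}

\begin{proof}
We define $C$ on the cells $\sigma$ outside $Z'$, in order of dimension. By (a),
$E$ and $F$ are ordinary trivial bundles over $\sigma$, and we use the same
letters for their fibres. Extend $C$ from $\partial\sigma$ to $\sigma$ by coning
and absorb it into $T$. We must now make $T$ surjective without changing it over
$\partial\sigma$, where it is surjective already.

Since $\sigma$ is compact and surjectivity is an open condition, there is a
finite dimensional subspace $V\subset F$ such that $T_x$ induces a surjection
$E\to F/V$ for every $x\in\sigma$. The kernels $N_x=T_x^{-1}(V)$ form a bundle of
rank $m+\dim V$ over $\sigma$, which is trivial. The restriction $T\colon N\to V$
is surjective over $\partial\sigma$. By (d) we can replace it by a surjection
with the same boundary values. Leave $T$ unchanged on $N^\perp$. The change has
finite rank. The new map has $V$ in its image and induces the same surjection
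onto $F/V$, so it is surjective.
\end{proof}

\subsection{Newton's method}

To motivate the next proof, consider Newton's iteration for the equation
$z^{-n}=1$:
\[
 z\longmapsto \tfrac1n\,z\,(n+1-z^n).
\]
Its monomials have degree $1$ modulo $n$, so it respects a twisting by $n$-th
roots of unity. It sends $1+\varepsilon$ to $1+O(\varepsilon^2)$, and in the
$K$-theory of a sphere the error $\varepsilon^2$ is zero. We apply it to
$z=E/\operatorname{rank}E$ and clear denominators.

\begin{proposition}[Serre's theorem]\label{serre}
If $\alpha$ is torsion, there is a twisted bundle of positive rank over $M$.
\end{proposition}

\begin{proof}
Choose $n>d$ with $n\alpha=0$. Then $\theta^n$ is a coboundary. Maps
$U_{ij}\to\Un(1)$ have $n$-th roots, so we may assume that $\theta^n=1$. The
$n$-th tensor power of a twisted bundle is now an ordinary bundle.

Over $M^0$ there is a twisted bundle of rank one. Suppose that $E$ is a twisted
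bundle of rank $r>0$ over $M^{k-1}$, where $1\le k\le d$. Lemma \ref{general},
with trivial twisting and $T=0$, gives a surjection
$\C^{(n+1)r^n}\to E^{\otimes n}$. Let $W$ be its kernel. Then
\[
 E'=E\otimes W
\]
is a twisted bundle of rank $m=nr^{n+1}>d$. It suffices to extend $E'$ over each
$k$-simplex $\sigma$. Choose $U_i\supset\sigma$ and use (a) to regard $E$ and
$E'$ as ordinary bundles over the sphere $\partial\sigma$.

In the Grothendieck ring $K(\partial\sigma)$ write $[E]=r+x$. Then $x^2=0$. For
$k=1$ this is clear. For $k>1$, if $u$ is a clutching function for $E$, then
$(u\otimes1)(1\otimes u)$ is one for $E\otimes E$. The rotation homotopy from
$\operatorname{diag}(vw,1)$ to $\operatorname{diag}(v,w)$ gives
$[E]^2+r^2=2r[E]$, as claimed. Therefore
\[
 [E']=(r+x)\bigl((n+1)r^n-(r+x)^n\bigr)=nr^{n-1}(r+x)(r-x)=m .
\]
So $E'\oplus\C^a\cong\C^{m+a}$ over $\partial\sigma$ for some $a$. In other words
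$E'$ is the kernel of a family of surjections $\C^{m+a}\to\C^a$. By (d) this
family extends over $\sigma$, and its kernel extends $E'$.
\end{proof}

\section{Twisted $K$-theory and Fredholm operators}

Kuiper's theorem \cite{Kuiper} states that $\Un(\HH)$ and $\GL(\HH)$ are
contractible. Isomorphisms between two twisted Hilbert bundles are sections of an
ordinary bundle with one of these as its fibre. Hence:

\begin{enumerate}
\item[(e)] Any two twisted Hilbert bundles over $M$ are unitarily isomorphic, and
every automorphism of $\HH_\theta$ is homotopic to $1$ through automorphisms.
\end{enumerate}

\subsection{Torsion classes}

Let $\mathcal S\subset K_\alpha(M)$ be the semigroup of classes of index greater
than $d$. Let $\mathcal V$ be the semigroup of isomorphism classes of twisted
bundles of finite rank greater than $d$.

\begin{proposition}\label{kernel}
For any $\alpha$, taking the kernel of a surjective representative is an
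isomorphism $\mathcal S\to\mathcal V$.
\end{proposition}

\begin{proof}
By Lemma \ref{general} and the homotopy $T+tC$, every class in $\mathcal S$ has a
surjective representative. By the same lemma on $M\times[0,1]$, a homotopy
between two such representatives can be made surjective without moving its ends.
Their kernels are then isomorphic by (b) and (c), so the map is well defined.

If $A$ and $B$ are surjective, then $B$ maps $\ker AB$ onto $\ker A$ with kernel
$\ker B$. Thus $\ker AB\cong\ker A\oplus\ker B$, and the map is a homomorphism.

It is onto because, by (e), a twisted bundle $E$ is the kernel of a composite
$\HH_\theta\cong E\oplus\HH_\theta\to\HH_\theta$. Finally, let $A$ and $B$ be
surjective with isomorphic kernels. The splittings in (b) give an automorphism
\[
 u\colon\HH_\theta\cong\ker A\oplus\HH_\theta\cong\ker B\oplus\HH_\theta
 \cong\HH_\theta
\]
with $A=Bu$. By (e), $[A]=[B]$.
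\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (4)]
A multiple of the bundle of Proposition \ref{serre} lies in $\mathcal V$, and its
sum with any twisted bundle lies in $\mathcal V$ too. Hence $\Kgpd{\LL}(\GG)$ is
the Grothendieck group of $\mathcal V$.

By Proposition \ref{kernel}, $\mathcal S$ is commutative and contains an element
$b$. Every $a\in K_\alpha(M)$ is a quotient $(ab^N)(b^N)^{-1}$ of elements of
$\mathcal S$, for $N$ large. Hence $K_\alpha(M)$ is abelian and is the
Grothendieck group of $\mathcal S\cong\mathcal V$.
\end{proof}

\subsection{Non-torsion classes}

The next fact is obtained in \cite[\S3]{AS} from a spectral sequence.

\begin{cor}\label{zero}
If $\alpha$ is not torsion, every class in $K_\alpha(M)$ has index zero.
\end{cor}

\begin{proof}
Otherwise some power of a class, or of its inverse, lies in $\mathcal S$. There
is then a twisted bundle of rank $m>0$. Taking determinants in \eqref{twist}
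shows that $\theta^m$ is a coboundary, so $m\alpha=0$.
\end{proof}

Write $\equiv$ for congruence modulo compact operators, and let $g_{ij}$ be the
transition functions of $\HH_\theta$. To a lift $(u_{ij},[g_{ij}])$ associate
$g'_{ij}=u_{ij}g_{ij}$. The product in $\UK\rtimes\PU(\HH)$ is
$(u,[g])(v,[h])=(ugvg^{-1},[gh])$. So lifts correspond to unitary solutions $g'$
of \eqref{twist} with $g'_{ij}\equiv g_{ij}$, and isomorphisms replace $g'_{ij}$
by $v_i^{-1}g'_{ij}v_j$ with $v_i\colon U_i\to\UK$.

\begin{proposition}\label{lifts}
For any $\alpha$, the classes of index zero in $K_\alpha(M)$ are in canonical
bijection with $\Kgpd{\LL}^\infty(M)$.
\end{proposition}

\begin{proof}
Let $A$ have index zero and put $|A|=(A^*A)^{1/2}$. A \emph{frame} for $A$ is a
family of maps $w_i\colon U_i\to\Un(\HH)$ with $A_i\equiv w_i|A_i|$.

Frames exist. Near any point, $A_i$ becomes invertible on adding a constant
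operator of finite rank. The invertible operators congruent to $A_i(x)$ therefore
form a principal bundle over $U_i$, with group the invertible operators congruent
to $1$. As $U_i$ is contractible this bundle has a section $B_i$, and we take
$w_i=B_i|B_i|^{-1}$.

Since $|A_i|$ is invertible modulo compact operators, the frames for $A$ are
exactly the families $w_iv_i$ with $v_i\colon U_i\to\UK$. For the same reason
$w_ig_{ij}\equiv g_{ij}w_j$. Thus
\begin{equation}\label{frame}
 g'_{ij}=w_i^{-1}g_{ij}w_j
\end{equation}
is a lift, and as the frame varies it runs through one isomorphism class
$\lambda(A)$. A homotopy of $A$ gives in the same way a lift over $M\times[0,1]$.
Its ends are isomorphic by the argument of (c), with fibre $\UK$. So $\lambda(A)$
depends only on $[A]$.

Any lift $g'$ defines a twisted Hilbert bundle, so by (e) it has the form
\eqref{frame} for some unitaries $w_i$. As $g'\equiv g$, the $w_i$ are local
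endomorphisms of $\HH_\theta$ that agree modulo compact operators. A partition of
unity patches them into an endomorphism $\bar w$ with $\bar w_i\equiv w_i$. This
is Fredholm of index zero and has $w$ as a frame. So $\lambda$ is onto.

If $\lambda(A)=\lambda(A')$, choose frames $w$ and $w'$ that give the same lift.
By \eqref{frame} the maps $w'_iw_i^{-1}$ form an automorphism $u$ of
$\HH_\theta$, and
\[
 A\equiv\bar w\,|A|,\qquad A'\equiv u\,\bar w\,|A'| .
\]
Congruent Fredholm families are linearly homotopic, and $|A|$, $|A'|$ and $u$ are
homotopic to $1$. Hence $[A]=[\bar w]=[A']$.
\end{proof}

Corollary \ref{zero} and Proposition \ref{lifts} give part (5), and the proof of
Theorem \ref{main} is complete.

\begin{rem}
For a torsion class, Proposition \ref{lifts} shows that lifts give only the
elements of virtual rank zero in $\Kgpd{\LL}(\GG)$. This is why the two
definitions of \cite{LU} have to be kept apart in parts (4) and (5).
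\end{rem}

\end{document}
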